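\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pG}{\boldsymbol G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
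\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Learning Holomorphic Operators from Discontinuous Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known algebraic rates for learning classes of holomorphic operators require inputs that are well approximated by linear subspaces of the space on which the operator is holomorphic. This excludes piecewise constant coefficients with random interfaces, and with them the standard Darcy benchmark for neural operators. We show that the requirement can be removed for level sets of Gaussian fields. Let the input be $a=\psi\circ g$, where $g$ is a Mat\'ern-type field of any smoothness in any dimension, and $\psi$ has bounded variation and $|\psi|\le\rho<1$. We prove that all bounded holomorphic operators on the unit ball of $L^\infty$ are approximated in mean square, at an algebraic rate, from one sequence of finite-dimensional spaces of features. For step functions $\psi$, least squares over a ReLU FrameNet whose architecture depends only on the sample size $n$ converges algebraically. For two phases $\pm\rho$ with $\rho\ge1/2$, the minimax risk is $n^{-\Theta(1-\rho)}$. Smoothness of the interfaces alone does not give an algebraic rate. As an application we treat Darcy flow in two-phase media of arbitrary contrast.
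\end{abstract}

\tableofcontents

\section{Introduction}

The task in operator learning is to recover a map $G_0$ between function spaces from $n$ input-output pairs. Over classes of Lipschitz or $C^k$ operators, no method achieves an error that decays algebraically in $n$ \cite{KLM,AMP}. Holomorphy is the main regularity assumption known to restore such rates. Reinhardt, Wang and Zech \cite{RWZ} proved this for empirical risk minimizers (ERMs) trained on noisy data, and Hoang, Wang and Zech \cite{HWZ} gave matching lower bounds over a closely related class.

These results have two hypotheses. The operator is holomorphic on some space $X$, and the inputs have rapidly convergent expansions in the \emph{same} space $X$. When the input is the coefficient of an elliptic equation, $X$ has to embed in $L^\infty$. The second hypothesis then fails for a medium made of several materials with random interfaces, because an arbitrarily small displacement of an interface changes the coefficient by a fixed amount in $L^\infty$.

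The standard test problem of the field is of this kind. In \cite{BHKS,FNO} one learns the map $\fa\mapsto u$ defined by
\begin{equation}\label{eq:bench}
-\nabla\cdot(\fa\nabla u)=1\ \text{ in }(0,1)^2,\quad u=0\ \text{ on the boundary},\qquad
\fa=\begin{cases}12,&g>0,\\ 3,&g\le0,\end{cases}
\end{equation}
where $g\sim\mathcal N(0,(9-\Delta)^{-2})$ with Neumann boundary conditions. This map is holomorphic in $L^\infty$, where the inputs cannot be approximated from finite-dimensional spaces. The inputs can be so approximated in $L^p$ for $p<\infty$, but there one only has continuity estimates, which in general yield no algebraic rate. We ask whether holomorphy is of any statistical use in this situation.

\subsection{Outline and Contributions}

It is, and the following statement summarizes our results for two phases.

\begin{theorem}[Informal]\label{thm:intro}
Let $g$ be a Mat\'ern field of any smoothness on the unit cube of any dimension. Let $\gamma$ be the law of $\rho\,\mathrm{sign}(g)$, where $\rho\in[1/2,1)$. Let $G_0$ range over the operators that are holomorphic and bounded by one on the unit ball of $L^\infty$ and have some output regularity. There are $\kappa,\kappa'>0$, independent of $\rho$, such that
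\[
n^{-\kappa'(1-\rho)}\ \lesssim\ \inf_{\hat G_n}\sup_{G_0}\E_{G_0}\|\hat G_n-G_0\|_{L^2(\gamma)}^2\ \lesssim\ n^{-\kappa(1-\rho)}.
\]
The upper bound holds for all $\rho\in(0,1)$. It is attained by an ERM over fully connected ReLU networks whose architecture depends only on $n$.
\end{theorem}

To our knowledge this is the first algebraic rate for a full class of holomorphic operators whose inputs have no finite-dimensional approximation in the norm of holomorphy. The theorem determines the order of the exponent as $\rho\to1$. It does not determine the exponent itself, and the $\kappa$ from our proof is very small.

Section \ref{sec:framework} contains the central result, Theorem \ref{thm:linear}, on approximation by linear combinations of fixed features. It allows any function of bounded variation in place of the sign. The same section gives the lower bounds, including an example with arbitrarily smooth interfaces for which no algebraic rate is possible. Section \ref{sec:networks} treats neural operators, and Section \ref{sec:darcy} applies the theory to \eqref{eq:bench}. The main proofs are in the appendices.

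The idea is as follows. We resolve the input on an adaptive tree of cubes, refining only near the interface. The Taylor polynomials of $G_0$ then split into terms indexed by finite trees. There are too many large trees to estimate these terms one at a time. However, a local shift of $g$ moves the interface to a disjoint position, and a bounded polynomial on $L^\infty$ cannot be large at many disjoint positions simultaneously. We show that this gain multiplies along the branches of a tree and survives summation over all trees of a given size. A polynomial of degree $k$ is thereby approximated to accuracy $C^k(3/4)^K$ by a combination of $e^{CK}$ features.

\subsection{Existing Results}

\paragraph*{Holomorphic Operators.}
Dimension-independent approximation rates for parametric PDEs go back to Cohen, DeVore and Schwab \cite{CDS}. Holomorphic maps preserve algebraic decay of Kolmogorov widths \cite{CD}, with an arbitrarily small loss in the exponent \cite{LZ}. Neural operator versions are in \cite{HSZ}, and learning rates are in \cite{ADM,RWZ,HWZ}; see \cite{BFN} for a survey. The Darcy result of \cite{RWZ} requires coefficients of Sobolev regularity above $3d/2$. The theory for Gaussian inputs \cite{DNSZ,MMSZ} needs holomorphic dependence on the Gaussian coordinates, which is destroyed by thresholding.

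\paragraph*{Discontinuous Coefficients.}
Thresholded Gaussian fields are a standard model of geometric uncertainty \cite{ILS}. The closest work on learning from discontinuous coefficients is \cite{BKRST}, which proves stability of the homogenization cell problem in $L^p$ and deduces universal approximation. For a specific equation, quantitative bounds can be obtained by letting a network imitate a solver or a solution formula, as in \cite{LMHM,NS}. Such bounds use the form of the equation. Ours hold uniformly over a regularity class.

\paragraph*{Polynomials on $\ell^\infty$.}
Our notion of domination is that of Pietsch for $2$-summing operators \cite{DJT}, and averaging a polynomial over roots of unity is a device of Aron and Globevnik \cite{AG}. The entropy of bounded low-degree polynomials under the uniform measure on the discrete cube is studied in \cite{EIS}. For a single moving jump, our problem is related to polynomial lower bounds for ordered search \cite{BV}.

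\subsection{Notation}
Let $D=[0,1)^d$. Cubes are half-open, and $\ell(Q)$ is the side length of $Q$. By $3Q$ and $5Q$ we mean the concentric enlargements, taken modulo one. We fix a real separable Hilbert space $\Y$ with orthonormal basis $(e_j)$ and complexification $\Y_{\mathbb C}$. We write $\|\cdot\|_{L^2(\gamma)}$ for the Bochner norm. Unnumbered constants $c,C$ may change from line to line.

\section{Holomorphic Operators on Level Set Inputs}\label{sec:framework}

\subsection{Problem Formulation}

Fix $s>0$ and put $\alpha=s+d/2$, $\bar m=\lfloor\alpha\rfloor+1$ and $r=2\bar m+1$. Choose $\varphi\in C^{\bar m}(\R;[0,1])$ that equals $1$ on $[-1,2]$, vanishes outside $[-2,3]$, and is a polynomial of degree $r$ on each of $[-2,-1]$ and $[2,3]$. For a dyadic cube $v=\ell(i+D)\subset D$ with $\ell\le1/8$, let $\varphi_v$ be the $1$-periodization of $\prod_{j=1}^d\varphi(x_j/\ell-i_j)$. Let $\varphi_D=1$. Thus $\varphi_v=1$ on $3v$ and $\varphi_v=0$ outside $5v$.

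\begin{assumption}\label{ass:g}
The field $g$ is centered Gaussian with continuous paths on $[0,1]^d$. For some $c_0>0$, its Cameron--Martin space $\HH$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\HH$ embeds continuously in the Sobolev space $H^\alpha((0,1)^d)$;
\item $\varphi_v\in\HH$, and $c_0^2\big\|\sum_vt_v\ell(v)^s\varphi_v\big\|_\HH^2\le\sum_vt_v^2$ for all finitely supported $(t_v)$.
\end{enumerate}
\end{assumption}

Part (a) says that $g$ is not rougher than a Mat\'ern field of smoothness $s$. Part (b) says that it has at least as much randomness as such a field at each location and scale.

\begin{example}\label{ex:fields}
Assumption \ref{ass:g} holds for the Mat\'ern field of smoothness $s$ on $\R^d$, restricted to the cube. It also holds for $\mathcal N(0,(\tau^2-\Delta)^{-\alpha})$, $\tau>0$, with periodic or Neumann boundary conditions. Indeed, the norm of $\HH$ is equivalent to the $H^\alpha$-norm on the cube, on the torus, or of the even $2$-periodic reflection, respectively. This gives (a). For (b), let $f_j$ be the part of the sum with $\ell(v)=2^{-j}$, and let $T_j$ be the Euclidean norm of its coefficients. By bounded overlap,
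\[
\|f_j\|_{L^2}\le C2^{-\alpha j}T_j,\qquad \|f_j\|_{H^{\bar m}}\le C2^{(\bar m-\alpha)j}T_j.
\]
The same bounds hold for the even reflection, since the normal derivatives of $\varphi_v$ of orders $1,\dots,\bar m$ vanish on the boundary. Real interpolation gives $\|\sum_jf_j\|_{H^\alpha}^2\le C\sum_jT_j^2$. The field in \eqref{eq:bench} has $d=2$ and $s=1$.
\end{example}

\begin{assumption}\label{ass:psi}
For some $\rho\in(0,1)$ and $\Lambda\ge1$, the function $\psi:\R\to[-\rho,\rho]$ is left-continuous, and $|\psi(-\infty)|$ plus its total variation is at most $\Lambda$. The input is $a=\psi\circ g$, and $\gamma$ is its law on $L^2(D)$.
\end{assumption}

We call $\psi$ a \emph{step function} if it has finitely many values, each taken on an interval. The \emph{two-phase} case is $\psi=\rho$ on $(0,\infty)$ and $\psi=-\rho$ elsewhere. Here we take $\Lambda=3$.

\begin{remark}
In the two-phase case, distinct inputs are at $L^\infty$-distance $2\rho$. Moreover, each non-constant input has probability zero. To see this, note that by (b) the field contains an independent Gaussian constant, and a given non-constant sign pattern occurs for at most one value of this constant. So no separable subset of $L^\infty$ carries any of the mass that $\gamma$ puts on non-constant inputs.
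\end{remark}

\begin{definition}
Let $\mathbb B$ be the open unit ball of $L^\infty(D;\mathbb C)$. The class $\cH$ consists of the holomorphic maps $G:\mathbb B\to\Y_{\mathbb C}$ with $\sup_{\mathbb B}\|G\|\le1$ that send real functions to $\Y$ and are Borel measurable for the $L^2$-distance on $\mathbb B$. For $t>0$, the class $\cH^t$ consists of those $G\in\cH$ with $\int\sum_jj^{2t}\langle G(a),e_j\rangle^2\,d\gamma(a)\le1$.
\end{definition}

As in \cite{RWZ}, the data are
\begin{equation}\label{eq:data}
a_i\overset{\rm iid}{\sim}\gamma,\qquad y_i=G_0(a_i)+\sigma\eps_i,\qquad i=1,\dots,n.
\end{equation}
The $\eps_i$ are i.i.d.\ and independent of the inputs. They are either Gaussian white noise indexed by $\Y$, or centered $\Y$-valued variables with $\Prob(\|\eps_i\|\ge x)\le2e^{-x^2/2}$. The fields underlying the $a_i$ are not observed. The minimax risk is
\[
\mathcal R_n=\inf_{\hat G_n}\sup_{G_0\in\cH^t}\E_{G_0}\|\hat G_n-G_0\|_{L^2(\gamma)}^2 .
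\]

\subsection{Main Results}

\begin{theorem}[Linear approximation]\label{thm:linear}
Under Assumptions \ref{ass:g} and \ref{ass:psi} there are $\kappa,C>0$, depending only on the law of $g$ and on $\Lambda$, with the following property. For every $N\in\mathbb N$ there exist $f_1,\dots,f_N\in L^\infty(\gamma)$ such that
\[
\sup_{G\in\cH}\ \inf_{c_1,\dots,c_N\in\Y}\Big\|G-\sum_{i=1}^Nf_ic_i\Big\|_{L^2(\gamma)}\le\frac{C}{1-\rho}\,N^{-\kappa(1-\rho)}.
\]
\end{theorem}

The proof is in Appendices \ref{app:trees} and \ref{app:linear}. No output regularity is assumed. In particular, for every $G\in\cH$ the random vector $G(a)$ has algebraically decaying principal component errors. This is a mean-square counterpart of the width theorems \cite{CD,LZ} for inputs whose widths do not decay.

\begin{corollary}\label{cor:rate}
Under Assumptions \ref{ass:g} and \ref{ass:psi}, $\mathcal R_n\lesssim n^{-\kappa(1-\rho)}$ for some $\kappa>0$ depending only on the law of $g$, on $\Lambda$ and on $t$.
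\end{corollary}

\begin{proof}
Orthonormalize the $f_i$ in $L^2(\gamma)$, and let $\Pi$ project onto $e_1,\dots,e_N$. The estimator $\sum_if_i\,n^{-1}\sum_lf_i(a_l)\Pi y_l$ has variance at most $CN(1+\sigma^2N)/n$. Its bias is at most $N^{-t}$ plus the bound of Theorem \ref{thm:linear}. Take $N=\lceil n^{1/3}\rceil$.
\end{proof}

The next theorem shows that neither the factor $1-\rho$ nor Assumption \ref{ass:g}(b) can be removed. Its proof is in Appendix \ref{app:lower}.

\begin{theorem}[Lower bounds]\label{thm:lower}
Consider the two-phase case.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass:g} there are $c,\kappa'>0$, depending only on the law of $g$, such that $\mathcal R_n\ge c\,n^{-\kappa'(1-\rho)}$ for all $n$, all $\rho\in[1/2,1)$ and all $\sigma\ge0$.
\item For every $d$ and $s$ there is a continuous centered Gaussian field with $\mathrm{Var}\,g(x)\ge1$ that satisfies Assumption \ref{ass:g}(a), and for which $\mathcal R_n\ge\exp(-C\sqrt{\log n})$ for large $n$. Here the noise is white, and $\sigma>0$ and $\rho\in(0,1)$ are fixed.
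\end{enumerate}
\end{theorem}

\section{Learning with FrameNet}\label{sec:networks}

The features in Theorem \ref{thm:linear} depend on $\gamma$ and are defined through the unobserved field $g$. We now show that a standard neural operator achieves the same kind of rate with no knowledge of either.

\subsection{The Architecture}

We use FrameNet \cite{HSZ,RWZ} with a Haar encoder. For $N\in\mathbb N$, take the finest dyadic partition of $D$ into $p\le N$ equal cubes. Let $E_N(a)\in\R^p$ list the averages of $a$ over these cubes. The class $\pG_N$ consists of the operators
\[
a\mapsto\sum_{j=1}^Nf_j(E_N(a))\,e_j,
\]
where $f:\R^p\to\R^N$ is a ReLU network. Its depth, its width, the moduli of its weights and biases, and $\sup_{[-1,1]^p}|f|_2$ are all at most $N$. No sparsity is imposed. An ERM $\hat G_n$ is a measurable minimizer over $\pG_N$ of
\[
\frac1n\sum_{i=1}^n\|G(a_i)\|^2-2\langle G(a_i),y_i\rangle .
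\]

\subsection{Approximation Theory}

\begin{theorem}[Network approximation]\label{thm:net}
Let Assumptions \ref{ass:g} and \ref{ass:psi} hold, and let $\psi$ be a step function. There is $\kappa>0$, depending only on the law of $g$, on $\Lambda$ and on $t$, such that
\[
\sup_{G_0\in\cH^t}\ \inf_{G\in\pG_N}\|G-G_0\|_{L^2(\gamma)}\lesssim N^{-\kappa(1-\rho)}.
\]
\end{theorem}

The proof is in Appendix \ref{app:net}. The network first produces a plausible field $g$ from the observed phases, by running a Langevin algorithm. It then evaluates the features of Theorem \ref{thm:linear} on this field.

\subsection{Statistical Theory}

\begin{theorem}[ERM]\label{thm:erm}
In the setting of Theorem \ref{thm:net}, let $N=\lceil n^{1/8}\rceil$. For both noise models an ERM over $\pG_N$ exists, and every ERM satisfies
\[
\sup_{G_0\in\cH^t}\E_{G_0}\|\hat G_n-G_0\|_{L^2(\gamma)}^2\lesssim n^{-\kappa(1-\rho)},
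\]
where $\kappa>0$ depends only on the law of $g$, on $\Lambda$ and on $t$.
\end{theorem}

\begin{proof}
We use \cite[Theorem 2.5 and Corollary 2.7]{RWZ}. Let a class $\pG$ be compact for the supremum norm on $\supp\gamma$, with metric entropy $H(\delta)$, and let $F$ bound the distance of its elements from $G_0$ in this norm. Let $\Psi(\delta)\ge\int_0^\delta H(x/2)^{1/2}dx$, with $\Psi(\delta)/\delta^2$ non-increasing. If $\sqrt n\,\delta_n^2\ge C\sigma\Psi(\delta_n)$ and $n\tilde\delta_n^2\ge CF^2H(\tilde\delta_n)$, then an ERM exists and
\[
\E_{G_0}\|\hat G_n-G_0\|^2_{L^2(\gamma)}\le C\Big(\delta_n^2+\tilde\delta_n^2+\frac{\sigma^2+F^2}{n}\Big)+8\inf_{G\in\pG}\|G-G_0\|^2_{L^2(\gamma)}.
\]
The class $\pG_N$ is compact, has $F\le N+1$, and has at most $4N^3$ parameters. The entropy bound \cite[Lemma 3.12]{RWZ} gives $H(\delta)\le CN^4\log(2N)\log(e+1/\delta)$. Hence we may take
\[
\Psi(\delta)=CN^2\delta\big(\log(2N)\log(e+1/\delta)\big)^{1/2},\qquad \delta_n^2=\tilde\delta_n^2=CN^6n^{-1}\log^2(2n).
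\]
The last quantity is $O(n^{-1/5})$. Theorem \ref{thm:net} bounds the remaining term.
\end{proof}

Theorems \ref{thm:lower}(i) and \ref{thm:erm} give Theorem \ref{thm:intro}. Since $R\,\pG_N\subset\pG_{RN}$ for integers $R\ge1$, both theorems of this section extend to fixed multiples of $\cH^t$.

\section{Application to Two-Phase Darcy Flow}\label{sec:darcy}

Let $0<\fa_-<\fa_+$, and call $\mu=\fa_+/\fa_-$ the contrast. Let $\fa=\fa_+$ where $g>0$ and $\fa=\fa_-$ elsewhere. Consider
\begin{equation}\label{eq:darcy}
-\nabla\cdot(\fa A\nabla u)=f,\qquad u\in H_0^1((0,1)^d).
\end{equation}
The source $f$ satisfies $\|f\|_{H^{-1}}\le1$, and $A\ge I$ is a bounded measurable field of real symmetric matrices. Both are fixed and unknown. Take $\Y=L^2(D)$, with the Dirichlet eigenfunctions of the Laplacian as basis, in order of increasing eigenvalue. Define $\rho$ by $(1+\rho)/(1-\rho)=\sqrt{2\mu-1}$. We encode $\fa$ by the affinely rescaled input $a\in\{\pm\rho\}$.

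\begin{theorem}\label{thm:darcy}
Let Assumption \ref{ass:g} hold and let $G_0$ be the solution operator of \eqref{eq:darcy}. There is $\kappa>0$, depending only on the law of $g$, such that the ERM of Theorem \ref{thm:erm} satisfies
\[
\E_{G_0}\|\hat G_n-G_0\|^2_{L^2(\gamma)}\lesssim n^{-\kappa/\sqrt\mu},
\]
uniformly in $A$ and $f$. This includes the benchmark \eqref{eq:bench}.
\end{theorem}

\begin{proof}
The M\"obius map
\[
m(z)=\frac{\fa_-}{2}\Big(1+\sqrt{2\mu-1}\,\frac{1+z}{1-z}\Big)
\]
sends the unit disc onto $\{\mathrm{Re}\,z>\fa_-/2\}$, and $m(\pm\rho)=\fa_\pm$. For $a\in\mathbb B$, let $G_0(a)$ solve \eqref{eq:darcy} with coefficient $m\circ a$. By the Lax--Milgram lemma and holomorphy of operator inversion, $G_0$ is holomorphic and $\|\nabla G_0(a)\|_{L^2}\le2/\fa_-$. Moreover,
\[
\|\nabla(G_0(a)-G_0(a'))\|_{L^2}\le\frac{2}{\fa_-}\big\|(m\circ a-m\circ a')A\nabla G_0(a)\big\|_{L^2}.
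\]
By dominated convergence, $G_0$ is $L^2$-continuous on each $L^2$-closed set $\{\|a\|_\infty\le\rho'\}$ with $\rho'<1$. Hence it is Borel measurable. By Weyl's law it lies in a fixed multiple of $\cH^{1/d}$. Finally, $1-\rho=2/(1+\sqrt{2\mu-1})\ge\mu^{-1/2}$, and Theorem \ref{thm:erm} applies.
\end{proof}

The lower bound of Theorem \ref{thm:lower} concerns the class $\cH^t$. We do not claim it for the smaller family \eqref{eq:darcy}.

\section{Conclusions}

For level sets of Mat\'ern-type fields, holomorphy in $L^\infty$ implies algebraic learning rates, although the inputs admit no finite-dimensional approximation in $L^\infty$. Randomness of the interface at every scale takes the place of compactness. For two phases, the minimax exponent has order $1-\rho$ as $\rho\to1$, and least squares over a generic neural operator attains this order.

The exact exponent remains open. Our networks have depth polynomial in the inverse accuracy, and we do not address the computation of the ERM. Proposition \ref{prop:tree} below makes no use of Gaussianity, so it may also apply to other models of random media.

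\appendix

\section{Polynomials on Random Trees}\label{app:trees}

All random objects in this appendix take finitely many values.

\subsection{Domination}

Let $\cZ=D\times[-\infty,\infty)$, and let $B(\cZ)$ be the space of bounded Borel functions $\cZ\to\mathbb C$ with the supremum norm. Let $\bigoplus_k\mathrm{Sym}^k$ be its algebraic symmetric algebra. Write $y^{[k]}=y^k/k!$, so that
\[
(y+y')^{[k]}=\sum_{i=0}^ky^{[i]}y'^{[k-i]}.
\]
A bounded $k$-homogeneous polynomial $P:B(\cZ)\to\Y_{\mathbb C}$ corresponds to a linear map $\langle P,\cdot\rangle$ on $\mathrm{Sym}^k$ with $\langle P,y^{[k]}\rangle=P(y)$. We write $\|P\|$ for the supremum of $\|P(y)\|$ over the unit ball.

Let $Y$ be a random element of $\mathrm{Sym}^k$ with $k\ge1$, and let $A\subset\cZ$ be a deterministic Borel set. We write $Y\prec(c,A)$ if there is a random $y\in B(\cZ)$ with $|y|\le\one_A$ such that
\[
\E|\lambda(Y)|^2\le c^2\,\E|\lambda(y^{[k]})|^2\qquad\text{for all linear }\lambda:\mathrm{Sym}^k\to\mathbb C.
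\]
We then say that $y$ dominates $Y$. Summing over the coordinates of $P$ gives
\begin{equation}\label{eq:dom}
Y\prec(c,A)\quad\Longrightarrow\quad\E\|\langle P,Y\rangle\|^2\le c^2\|P\|^2.
\end{equation}

\begin{lemma}\label{lem:rules}
Let $A_1,A_2,\dots$ be finitely many disjoint subsets of $A$.
\begin{enumerate}[label=(\roman*)]
\item If $Y_1\prec(c_1,A)$ and $Y_2\prec(c_2,A)$ have equal degree, then $Y_1+Y_2\prec(c_1+c_2,A)$. If $Y\prec(c,A)$ conditionally on each value of some random variable, then $Y\prec(c,A)$.
\item If the $Y_i\prec(c_i,A_i)$ are independent, then $\prod_iY_i\prec(\prod_ic_i,A)$.
\item If the $Y_i\prec(c,A_i)$ are independent and have equal degree, then $\sum_iY_i\prec(2c,A)$.
\item Let $l$ be uniform on $L$ indices. If $Y\prec(c,A_i)$ conditionally on $l=i$, for each $i$, then $Y\prec(cL^{-1/2},A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the sum, mix the two dominating laws with weights proportional to $c_1$ and $c_2$, and use the Minkowski and Cauchy--Schwarz inequalities. For the second claim, mix the conditional dominating laws.

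In the other parts, let the $y_i$ be independent dominating functions, and let $k$ be the degree in the conclusion. Let the $\theta_i$ be uniform on the $(k+1)$-th roots of unity, independent of each other and of the $y_i$. Then $y=\sum_i\theta_iy_i$ satisfies $|y|\le\one_A$. By orthogonality,
\begin{equation}\label{eq:parseval}
\E|\lambda(y^{[k]})|^2=\sum_{k_1+k_2+\dots=k}\E\Big|\lambda\Big(\prod_iy_i^{[k_i]}\Big)\Big|^2\ \ge\ \sum_i\E|\lambda(y_i^{[k]})|^2.
\end{equation}

(ii) Let $Y_i$ have degree $k_i$. Replacing one factor at a time, we get
\[
\E\Big|\lambda\Big(\prod_iY_i\Big)\Big|^2\le\prod_ic_i^2\cdot\E\Big|\lambda\Big(\prod_iy_i^{[k_i]}\Big)\Big|^2.
\]
The last expectation is one term of the middle sum in \eqref{eq:parseval}.

(iv) We have $\E|\lambda(Y)|^2\le c^2L^{-1}\sum_i\E|\lambda(y_i^{[k]})|^2$. Apply \eqref{eq:parseval}.

(iii) By independence and \eqref{eq:parseval}, $\sum_i(Y_i-\E Y_i)\prec(c,A)$. For the means, note that $|\lambda(\E Y_i)|^2\le c^2\E|\lambda(y_i^{[k]})|^2$ for all $\lambda$. The Riesz representation theorem gives $\E Y_i=c\,\E[f_iy_i^{[k]}]$, where $f_i$ is a scalar random variable with $\E|f_i|\le(\E|f_i|^2)^{1/2}\le1$. Absorb $|f_i|$ into the law of $y_i$, assign the remaining mass to the zero function, and absorb the phase of $f_i$ by homogeneity. This gives $\E Y_i=c\,\E\tilde y_i^{[k]}$ with $|\tilde y_i|\le\one_{A_i}$.

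Take the $\tilde y_i$ independent, and let the $\vartheta_i$ be further independent variables, uniform on the $k$-th roots of unity. Then
\[
\sum_i\E Y_i=c\,\E\Big(\sum_i\vartheta_i\tilde y_i\Big)^{[k]},
\]
because every mixed term has an exponent strictly between $0$ and $k$, and so has mean zero. By Jensen's inequality $\sum_i\E Y_i\prec(c,A)$. Now use (i).
\end{proof}

\subsection{The Tree Estimate}

Put $m_0=8\cdot3^d$, and let $b\ge4m_0$ be a power of two. Let $\cD_j$ be the partition of $D$ into cubes of side $b^{-j}$, called \emph{cells of level $j$}. The parent of a cell $Q$ is $Q^+$. The distance between two cells of level $j$ is the $\ell^\infty$-distance of their indices modulo $b^j$. A \emph{cluster} is a non-empty set of cells of one level that is connected when cells at distance at most $4$ are joined. It is \emph{small} if it has at most $m_0$ cells.

Let $\Delta=\Delta(d)$ bound the number of small clusters within distance $4$ of a given one, including itself. Put
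\[
L=(2^{m_0+3}\Delta)^2,\qquad M=2^{11b^d+1}.
\]
It is essential that $L$ does not depend on $b$.

\begin{lemma}\label{lem:parents}
The cells of a cluster of size $m$ have at most $m/4+m_0/8$ distinct parents. The parents of a small cluster are pairwise at distance at most one.
\end{lemma}

\begin{proof}
Cells at distance at most $4m_0\le b$ have parents at distance at most one. This gives the second claim. For the first, traverse a spanning tree by a walk with at most $2m$ vertices. Cut the walk into at most $2m/m_0+1$ pieces of at most $m_0$ vertices. Each piece has at most $3^d=m_0/8$ parents.
\end{proof}

Fix $J\ge1$. Attach independent \emph{digits} $l_v$, uniform on $\{0,\dots,L-1\}$, to the cells $v$ of level less than $J$. Suppose that each cell $Q$ of level $1,\dots,J$ is deterministically labelled \emph{good} or \emph{bad}, and carries a random function $w_Q\in B(\cZ)$ and a random Borel set $A_Q\subset\cZ$. Put $A_D=\cZ$, and assume the following.
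\begin{enumerate}[label=(T\arabic*)]
\item $|w_Q|+\one_{A_Q}\le\one_{A_{Q^+}}\one_{Q\times[-\infty,\infty)}$, and $A_Q=\emptyset$ if $Q\in\cD_J$.
\item For $Q\in\cD_j$, both $w_Q$ and $A_Q$ are functions of those digits $l_v$ for which $v$ has level less than $j$ and $Q\subset5v$.
\item Let $Q\in\cD_{j+1}$ be good, $v\in\cD_j$ and $Q\subset3v$. If all digits except $l_v$ are fixed, then the $L$ sets $A_Q$ obtained by varying $l_v$ are pairwise disjoint.
\end{enumerate}
By (T1) the $w_Q$ have disjoint supports. For a multi-index $\nu=(\nu_Q)$ on the cells of level $1,\dots,J$, put $w^{[\nu]}=\prod_Qw_Q^{[\nu_Q]}$. For $P$ of degree $k$ we then have
\[
P\Big(\sum_Qw_Q\Big)=\sum_{|\nu|=k}\langle P,w^{[\nu]}\rangle.
\]
Let $I(\nu)$ be the set of cells other than $D$ that strictly contain a cell of $\supp\nu$.

\begin{proposition}\label{prop:tree}
Let $P$ be homogeneous of degree $k\ge1$. Let $\sum'$ denote the sum over all $\nu$ with $|\nu|=k$ such that $I(\nu)$ has exactly $m_{\rm g}$ good and $m_{\rm b}$ bad cells. Then
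\[
\Big(\E\Big\|{\sum}'\langle P,w^{[\nu]}\rangle\Big\|^2\Big)^{1/2}\le M^{2m_0k}\,2^{-m_{\rm g}}L^{m_{\rm b}/2}\,\|P\|.
\]
\end{proposition}

\begin{proof}
Fix complex numbers with $|z_{\rm g}|=2$ and $|z_{\rm b}|=L^{-1/2}$. Give good cells the weight $z_{\rm g}$ and bad cells the weight $z_{\rm b}$. The weight $z(\cN)$ of a set $\cN$ of cells is the product of the weights of its members.

For a cluster $\cC\subset\cD_j$ and $k\ge1$, define
\[
Y_{\cC,k}=\sum_\nu z\big(\{Q\in I(\nu):Q\text{ has level}>j\}\big)\,w^{[\nu]}.
\]
The sum runs over all $\nu$ with $|\nu|=k$ that are supported on strict descendants of $\cC$, and such that every cell of $\cC$ has a descendant in $\supp\nu$. Put $A_\cC=\bigcup_{Q\in\cC}A_Q$. We claim that, conditionally on the digits of level less than $j$,
\begin{equation}\label{eq:claim}
Y_{\cC,k}\prec\big(\Xi(|\cC|,k),A_\cC\big),\qquad\Xi(m,k):=M^{2m_0k-m_0-m}k^{-2}.
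\end{equation}
For $\cC=\{D\}$, the claim and \eqref{eq:dom} bound the $L^2$-norm of $\langle P,Y_{\cC,k}\rangle$ by $M^{2m_0k}\|P\|$. The proposition follows by extracting the coefficient of $z_{\rm g}^{m_{\rm g}}z_{\rm b}^{m_{\rm b}}$ with Cauchy's formula.

We prove \eqref{eq:claim} by downward induction on $j$. For $j=J$ the sum is empty. Let $j<J$ and $m=|\cC|$.

\textbf{Step 1: Decomposition.} Group the $\nu$ according to the sets $\cS=\supp\nu\cap\cD_{j+1}$ and $\cN=I(\nu)\cap\cD_{j+1}$. The pairs that occur have $\cC$ as the set of parents of $\cS\cup\cN$. If $\cC_1,\dots,\cC_p$ are the connected components of $\cN$, then the contribution of $(\cS,\cN)$ is
\begin{equation}\label{eq:split}
z(\cN)\sum\ \prod_{Q\in\cS}w_Q^{[k_Q]}\ \prod_{i=1}^pY_{\cC_i,k_i}.
\end{equation}
Here the sum is over all positive integers $k_Q,k_i$ with total $k$.

Condition on the digits of level at most $j$. The $w_Q$ and $A_Q$ with $Q\in\cD_{j+1}$ are then deterministic. By (T2), $Y_{\cC_i,k_i}$ depends only on digits $l_v$ whose ancestor of level $j+1$ is within distance $2$ of $\cC_i$. So clusters at distance greater than $4$ give independent variables. Also, the sets $A_{\cC_i}$ and the supports of the $w_Q$, $Q\in\cS$, are disjoint subsets of $A_\cC$.

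Call $(\cS,\cN)$ \emph{regular} if $\cS=\emptyset$ and $\cN$ is a small cluster.

\textbf{Step 2: Irregular pairs.} Put $m_i=|\cC_i|$. Lemma \ref{lem:parents} gives $m\le|\cS|+\sum_i(m_i/4+m_0/8)$. Hence
\[
2m_0|\cS|+\sum_i(m_0+m_i)-2m\ \ge\ (2m_0-2)|\cS|+\sum_i\Big(\frac{3m_0}4+\frac{m_i}2\Big)\ \ge\ m_0.
\]
The last step holds because an irregular pair has $|\cS|\ge1$, or $p\ge2$, or $p=1$ and $m_1>m_0$.

Each $w_Q^{[k_Q]}$ is dominated with constant $1\le M^{2m_0(k_Q-1)}k_Q^{-2}$. By induction and Lemma \ref{lem:rules}(ii), a product in \eqref{eq:split} is therefore dominated on $A_\cC$ with constant
\[
M^{2m_0k-m_0-2m}\prod_{Q\in\cS}k_Q^{-2}\prod_ik_i^{-2}.
\]
There are at most $2b^dm$ factors, and $\sum_{0<i<k}i^{-2}(k-i)^{-2}\le16k^{-2}$. So the products of inverse squares sum to at most $16^{2b^dm}k^{-2}$. There are at most $4^{b^dm}$ pairs, and $|z(\cN)|\le2^{b^dm}$. By Lemma \ref{lem:rules}(i), the irregular pairs together are dominated on $A_\cC$ with constant
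\[
2^{11b^dm}M^{-m}\,\Xi(m,k)\le\Xi(m,k)/2.
\]

\textbf{Step 3: Regular pairs.} These contribute $\sum_\cN z(\cN)Y_{\cN,k}$. Since $|\cN|\ge m$, we have $\Xi(|\cN|,k)\le\Xi(m,k)$. Colour the small clusters with $\Delta$ colours so that distinct clusters of the same colour are at distance greater than $4$. We apply Lemma \ref{lem:rules}(iii) to each colour, still conditionally on the digits of level at most $j$.

The sets $\cN$ that contain a bad cell have $|z(\cN)|\le2^{m_0}L^{-1/2}$. Their sum is thus dominated on $A_\cC$ with constant
\[
2\Delta\,2^{m_0}L^{-1/2}\,\Xi(m,k)=\Xi(m,k)/4.
\]

The sum over the sets $\cN$ without bad cells is dominated with constant $2\Delta\,2^{m_0}\Xi(m,k)$ on the union $A'\subset A_\cC$ of the sets $A_Q$, where $Q$ runs over the good children of $\cC$. If there is any regular pair, Lemma \ref{lem:parents} shows that all cells of $\cC$ lie in $3v$, for any fixed $v\in\cC$. Now average over $l_v$, keeping the other digits of level at most $j$ fixed. By (T3) and (T1), the $L$ resulting sets $A'$ are disjoint. Lemma \ref{lem:rules}(iv) improves the constant to $\Xi(m,k)/4$.

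Finally, use Lemma \ref{lem:rules}(i) to average over the remaining digits of level $j$ and to add the three contributions. This proves \eqref{eq:claim}.
\end{proof}

\section{Proofs of Section \ref{sec:framework}}

\subsection{Proof of Theorem \ref{thm:linear}}\label{app:linear}

Until $b$ is chosen in \eqref{eq:b}, all constants are independent of $b$. From then on they may depend on it.

\paragraph*{Splitting the field.}
By Assumption \ref{ass:g}(b), the map $S:\ell^2\to\HH$ that sends the unit vector of a cell $v$ to $c_0\ell(v)^s\varphi_v$ is a contraction. Let $W$ be the isonormal process on $\HH$ associated with $g$, and let $W'$ be an independent one on $\ell^2$. Put $\xi=S^*W+(I-S^*S)^{1/2}W'$. Computing covariances, we find
\[
g=g'+\eta,\qquad\eta=c_0\sum_v\ell(v)^s\xi_v\varphi_v,
\]
where the $\xi_v$ are i.i.d.\ standard normal and $g'$ is an independent centered Gaussian field. The series converges uniformly almost surely, so $g'$ is continuous. Let $\eta_{<j}$ be the part of $\eta$ from levels less than $j$. On each cell of level $j$, it is a polynomial of degree at most $r$ in each variable.

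The splitting, the Sobolev embedding and Kolmogorov's continuity theorem give
\begin{equation}\label{eq:holder}
\mathrm{Var}\,g(x)\ge c_0^2,\qquad\E\|g\|_{C^{s'}}<\infty,\qquad s':=\min\{s,1\}/4.
\end{equation}

Let $\Phi$ be the standard normal distribution function. Write $L\Phi(\xi_v)=l_v+V_v$, where $l_v$ is the integer part. The $l_v$ are uniform digits, independent of the $V_v$. For fixed $V_v$, the $L$ possible values of $\xi_v$ are at least $2/L$ apart, since $\Phi'\le1/2$. Their largest modulus is
\[
R_v=\max_{0\le i<L}|\xi_v^{(i)}|,\qquad\xi_v^{(i)}=\Phi^{-1}\big(\Phi(\xi_v)+i/L\bmod1\big).
\]
It is a function of $V_v$. For each $i$, the family $(\xi_v^{(i)})_v$ is i.i.d.\ standard normal.

\paragraph*{Local oscillations.}
For a dyadic cube $Q$, let $\Pi_Q$ be the $L^2(Q)$-projection onto the polynomials of degree at most $r$ in each variable. The \emph{coefficients} of such a polynomial refer to monomials in the variable rescaled from $Q$ to $D$. Let $\hat Q$ be the dyadic parent of $Q$. Let $\zeta_{Q,i}(f)$ be the coefficients of $\ell(Q)^{-s}(\Pi_Qf-\Pi_{\hat Q}f)$ on $Q$, where the second term is omitted for $Q=D$.

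The Bramble--Hilbert lemma and real interpolation give the standard estimate
\[
\sum_{Q,i}\zeta_{Q,i}(f)^2\le C\|f\|_{L^2}^2+C\sum_Q\ell(Q)^{-2\alpha}\|f-\Pi_Qf\|_{L^2(Q)}^2\le C\|f\|_{H^\alpha}^2.
\]
By Assumption \ref{ass:g}(a), the Gaussian family $(\zeta_{Q,i}(g))$ has covariance at most $C\cdot\mathrm{Id}$. The same is then true of $\zeta_{Q,i}:=\zeta_{Q,i}(g')$.

For a cell $Q$, define $X_Q$ as the supremum of the numbers
\begin{align*}
&(\ell(Q')/\ell(Q))^{s/2}\,|\zeta_{Q',i}|&&\text{for dyadic }Q'\subset Q,\\
&(\ell(v)/\ell(Q))^{s/2}\,R_v&&\text{for cells $v$ with }\ell(v)\le\ell(Q)\text{ and }5v\cap Q\ne\emptyset.
\end{align*}
Put $h_Q=\max\{1,\lceil X_Q\rceil\}$. This depends only on $g'$ and $(V_v)$. Summing geometric series gives $\sup|g|\le Ch_D$ and
\[
|g'-\Pi_Qg'|+|\eta-\eta_{<j}|\le Ch_Q\ell(Q)^s\qquad\text{on }Q\in\cD_j.
\]
For $Q\in\cD_j$ with $j\ge1$, let $p_Q$ be obtained from $\Pi_Qg'+\eta_{<j}$ by rounding each coefficient to the nearest point of $\ell(Q)^s\mathbb Z$. Put $p_D=0$. For a suitable constant $C_1$, we have on $Q\in\cD_j$
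\begin{equation}\label{eq:pQ}
|g-p_Q|\le(C_1-1)h_Q\ell(Q)^s,\qquad|g'+\eta_{<j}-p_Q|\le(C_1-1)h_Q\ell(Q)^s.
\end{equation}

A \emph{tree} is a finite set of cells that contains $D$ and the parents of its other members.

\begin{lemma}\label{lem:env}
Let $\Theta=C_2\sqrt{\log b}$, with $C_2$ sufficiently large. Let $\cE_K$ be the event that $\sum_{Q\in\cT}h_Q\le\Theta m$ for every $m\ge K$ and every tree $\cT$ with at most $m$ cells. Then $\Prob(\cE_K^c)\le e^{-3K}$ for all $K\ge1$.
\end{lemma}

\begin{proof}
The variable $X_Q$ is at most a sum of $L+1$ weighted suprema $N_Q(z)$, where $z$ is the family $\zeta$ or one of the families $\xi^{(i)}$. Each family is Gaussian with covariance at most $C\cdot\mathrm{Id}$. In $N_Q$, at most $C2^{di}$ variables have weight $2^{-is/2}$. Hence $\E N_Q(z)\le C$.

Each variable enters $N_Q$ for at most $5^d$ cells $Q$ of each level, with geometrically decaying weights. Hence $\sum_QN_Q(x)^2\le C|x|_2^2$ for $x\in\ell^2$. For a tree with $m$ cells, the seminorm $\sum_{Q\in\cT}N_Q$ is therefore $C\sqrt m$-Lipschitz on $\ell^2$. Gaussian concentration gives
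\[
\Prob\Big(\sum_{Q\in\cT}h_Q>(C+x)m\Big)\le(L+1)e^{-cx^2m},\qquad x>0.
\]
There are at most $(eb^d)^m$ trees with $m$ cells, and every smaller tree is contained in one of them. A union bound finishes the proof.
\end{proof}

Call $Q$ good if $h_Q<c_0b^s/(2C_1L)$, and bad otherwise. Define $\delta>0$ by $(2\sqrt L)^{2\delta}=4/3$. Now fix a power of two $b\ge4m_0$ so large that
\begin{equation}\label{eq:b}
\frac{2C_1L\,\Theta}{c_0b^s}\le\delta.
\end{equation}
On $\cE_K$, a tree with $m\ge K$ cells then has at most $\delta m$ bad cells.

\paragraph*{The features.}
Let $K\ge1$ and $J=K+2$. A \emph{state} $\fs$ consists of a tree $\cT$ of at most $3K$ cells of level less than $J$, together with positive integers $h_Q^\circ$ and polynomials $p_Q^\circ$ for $Q\in\cT$. We require that $p_D^\circ=0$, that $p_Q^\circ$ has coefficients in $\ell(Q)^s\mathbb Z$, and that
\[
\sum_{Q\in\cT}h_Q^\circ\le3\Theta K,\qquad\sup_Q|p_Q^\circ-p_{Q^+}^\circ|\le C_1\ell(Q)^s(h_Q^\circ+b^sh_{Q^+}^\circ)\quad(Q\ne D).
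\]
Let $F_\fs$ be the event that $(h_Q,p_Q)=(h_Q^\circ,p_Q^\circ)$ for all $Q\in\cT$. On $\cE_K$, the actual values on any such tree form a state, by \eqref{eq:pQ}.

There are at most $e^{CK}$ states. Indeed, there are at most $e^{CK}$ choices of $\cT$ and $(h_Q^\circ)$. Given these and $p_{Q^+}^\circ$, there are at most $\exp(C(h_Q^\circ+h_{Q^+}^\circ))$ choices of $p_Q^\circ$. Each cell is the parent of at most $b^d$ others, so the product of these bounds is at most $e^{CK}$.

Call a field $\tilde g$ \emph{admissible} if $|\tilde g-g|\le b^{-sJ}$ and, for each $Q\in\cD_J$, the restriction $\tilde g|_Q$ is a measurable function of $g|_Q$. The freedom to choose $\tilde g\ne g$ is needed only in Appendix \ref{app:net}.

\begin{proposition}\label{prop:features}
There are $c_1,C>0$, depending only on the law of $g$ and on $\Lambda$, such that the following holds. For each $G\in\cH$ and $K\ge1$ there are $c_\fs\in\Y$ with $\|c_\fs\|\le e^{CK}$ such that $\Gamma=\sum_\fs\one_{F_\fs}c_\fs$ satisfies, for every admissible $\tilde g$,
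\[
\Big(\E\,\one_{\cE_K}\|G(\psi\circ\tilde g)-\Gamma\|^2\Big)^{1/2}\le\epsilon_K:=\frac{C}{1-\rho}\,e^{-c_1(1-\rho)K}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction to polynomials.} Write $\psi(x)=\int\one\{x>u\}\,d\varpi(u)$, where $\varpi$ is a signed measure on $[-\infty,\infty)$ of total mass at most $\Lambda$ in absolute value. Define $T:B(\cZ)\to L^\infty(D)$ by $Ty(x)=\int y(x,u)\,d\varpi(u)$. Then $\|T\|\le\Lambda$, and $\psi\circ\tilde g=T\tilde y$ for $\tilde y(x,u)=\one\{\tilde g(x)>u\}$.

Let $G=\sum_kG_k$ be the Taylor expansion at zero. By Cauchy's formula, each $G_k$ is $L^2$-Borel and $\|G_k(a)\|\le\|a\|_\infty^k$. Put $P_k=G_k\circ T$, so that $\|P_k\|\le\Lambda^k$. Define $c_1$ by $(M^{2m_0}\Lambda)^{c_1}=16/15$, and let $k_0=\lfloor c_1K\rfloor$. Note that $c_1<\log(5/4)$. We have
\begin{equation}\label{eq:taylor}
\Big\|G(\psi\circ\tilde g)-\sum_{k\le k_0}P_k(\tilde y)\Big\|\le\frac{\rho^{k_0+1}}{1-\rho}\le\frac{e^{-c_1(1-\rho)K}}{1-\rho}.
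\end{equation}

\textbf{Step 2: The tree structure.} Start from $A_D=\cZ$, and write $\hat A_Q=A_{Q^+}\cap(Q\times[-\infty,\infty))$. For $Q$ of level $1,\dots,J-1$, set
\[
A_Q=\{(x,u)\in\hat A_Q:|p_Q(x)-u|\le C_1h_Q\ell(Q)^s\},\qquad w_Q=\one\{p_Q(x)>u\}\,\one_{\hat A_Q\setminus A_Q}.
\]
For $Q\in\cD_J$, set $A_Q=\emptyset$ and $w_Q=\tilde y\,\one_{\hat A_Q}$. By \eqref{eq:pQ} and admissibility, $|\tilde g-p_Q|\le C_1h_Q\ell(Q)^s$ on $Q$. So $w_Q=\tilde y$ on $\hat A_Q\setminus A_Q$ for every $Q$, and therefore $\sum_Qw_Q=\tilde y$.

Condition on $g'$, on all $V_v$, and on the digits of level at least $J$. This fixes all $h_Q$, the good and bad cells, and the event $\cE_K$. The other digits remain independent and uniform. Properties (T1) and (T2) hold by construction.

To check (T3), let $Q\in\cD_{j+1}$ be good. By \eqref{eq:pQ}, every $(x,u)\in A_Q$ satisfies
\[
|g'(x)+\eta_{<j+1}(x)-u|\le2C_1h_Qb^{-s(j+1)}<c_0b^{-sj}/L.
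\]
Changing the digit of $v\in\cD_j$ changes $\eta_{<j+1}$ on $3v$ by at least $2c_0b^{-sj}/L$. This proves (T3).

\textbf{Step 3: Large trees.} Suppose that $\cE_K$ holds. If $|I(\nu)|=m>K$, then $I(\nu)\cup\{D\}$ is a tree with $m+1$ cells. So $I(\nu)$ has $m_{\rm b}\le2\delta m$ bad cells, and
\[
2^{-m_{\rm g}}L^{m_{\rm b}/2}=2^{-m}(2\sqrt L)^{m_{\rm b}}\le(2/3)^m.
\]
By Proposition \ref{prop:tree}, the conditional $L^2$-norm of the sum of $\langle P_{|\nu|},w^{[\nu]}\rangle$ over all $\nu$ with $|\nu|\le k_0$ and $|I(\nu)|>K$ is at most
\begin{equation}\label{eq:tail}
\sum_{k=1}^{k_0}(M^{2m_0}\Lambda)^k\sum_{m>K}(m+1)\Big(\frac23\Big)^m\le C\Big(\frac{16}{15}\Big)^K\Big(\frac34\Big)^K=C\Big(\frac45\Big)^K.
\end{equation}

\textbf{Step 4: Small trees.} Let $|\nu|\le k_0$ and $|I(\nu)|\le K$. The tree $\cT(\nu)=\{D\}\cup I(\nu)\cup\supp\nu$ has at most $3K$ cells, all of level at most $K+1<J$. So $w^{[\nu]}$ is determined by $(h_Q,p_Q)_{Q\in\cT(\nu)}$ and does not involve $\tilde g$.

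For a state $\fs$ with tree $\cT$, let $c_\fs$ be the sum of $\langle P_{|\nu|},w^{[\nu]}\rangle$ over all such $\nu$ with $\cT(\nu)=\cT$, with $w$ computed from $\fs$. The index $\nu=0$ contributes $G(0)$. The sum has at most $2^{4K}$ terms. Each term is a Taylor coefficient of $z\mapsto P_{|\nu|}(\sum_Qz_Qw_Q)$ on the unit polydisc, so it has norm at most $\Lambda^{k_0}$. It is real because $G$ is real on real inputs.

On $\cE_K$, the terms with small trees add up to $\Gamma$. The claim now follows from \eqref{eq:taylor} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Take $\tilde g=g$ and $f_\fs(a)=\Prob(\cE_K\cap F_\fs\mid a)$. These functions do not depend on $G$, and
\[
G(a)-\sum_\fs f_\fs(a)c_\fs=\E\big[G(a)-\one_{\cE_K}\Gamma\mid a\big].
\]
By Jensen's inequality, Proposition \ref{prop:features} and Lemma \ref{lem:env}, the $L^2(\gamma)$-norm of this difference is at most $\epsilon_K+e^{-3K/2}$. There are at most $e^{CK}$ features, so we choose $K=\lfloor C^{-1}\log N\rfloor$. If this is zero, the theorem is trivial.
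\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\paragraph*{Proof of (i).}
We build holomorphic operators that locate an interface by bisection. Choose interior points $x^0,x^1$ and a cell $v$ with $\varphi_v(x^0)=1$ and $\varphi_v(x^1)=0$. The splitting of $g$ shows that $(g(x^0),g(x^1))$ is non-degenerate. Hence $q:=\Prob(g(x^0)\le0<g(x^1))>0$.

Put $x^\tau=(1-\tau)x^0+\tau x^1$. On this event, run $k$ steps of bisection in $\tau\in[0,1]$ for a sign change of $g$. For a dyadic interval $I$ of length $2^{-k}$, let $E_I$ be the event that the search ends in $I$. Then $\sum_I\Prob(E_I)=q$. On $E_I$, the value of $|g|$ at the left endpoint is at most $C2^{-s'k}\|g\|_{C^{s'}}$. By \eqref{eq:holder}, $\Prob(E_I)\le C2^{-s'k/2}$. Choose $k\le C\log(2n)$ so that $\Prob(E_I)\le1/(4n)$ for all $I$.

For $\tau\in2^{-k}\mathbb Z\cap[0,1]$, let $z_\tau(a)$ be the average of $a$ over a small cube around $x^\tau$. Let $\mathcal G$ be the event that $z_\tau(a)=\psi(g(x^\tau))$ for all these $\tau$. By continuity of $g$, we can take the cubes so small that $\Prob(\mathcal G^c)\le\min\{q/2,1/(4n)\}$. Define
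\[
f_+(z)=\Big(\frac{1+z}2\Big)^2\frac{z+\rho}{1+\rho z},\qquad f_-(z)=f_+(-z).
\]
On the unit disc, $|f_+|+|f_-|\le(1+|z|^2)/2\le1$. Also $f_+(-\rho)=0$, and $\lambda:=f_+(\rho)$ satisfies $\log(1/\lambda)\le C(1-\rho)$ for $\rho\ge1/2$.

Let $f_I$ be the product of $f_-(z_0)f_+(z_1)$ and the $k$ factors $f_\pm(z_\tau)$ given by the queries and answers that lead to $I$. Summing over the search tree from the leaves upward gives $\sum_I|f_I|\le1$ on $\mathbb B$. So $G_\omega=\sum_I\omega_If_I\,e_1$ belongs to $\cH^t$ for all signs $\omega_I$. On $\mathcal G$ we have $f_I(a)=\lambda^{k+2}\one_{E_I}$.

Draw the signs uniformly at random. With probability at least $1/2$, all $n$ training fields lie in $\mathcal G\setminus E_I$. In that case the data do not depend on $\omega_I$. The Bayes risk is therefore at least
\[
\frac12\lambda^{2k+4}\sum_I\Prob(E_I\cap\mathcal G)\ge\frac q4\lambda^{2k+4}\ge c\,n^{-\kappa'(1-\rho)}.\qquad\qed
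\]

\paragraph*{Proof of (ii).}
Place $2^j$ cubes of side $4^{-j}$ in $D$ for each $j\ge1$, all pairwise disjoint. Let $\chi_{j,i}$ be rescaled copies of one smooth bump, supported in these cubes and equal to one on a central subcube. With independent standard normal coefficients, put
\[
g=\xi_0+\sum_{j\ge1}\sum_{i\le2^j}4^{-sj}\xi_{j,i}\chi_{j,i}.
\]
The paths are continuous, and Assumption \ref{ass:g}(a) follows as in Example \ref{ex:fields}.

Fix a large $j$ and put $m=2^j$. The averages of $a$ over the $m$ central subcubes of generation $j$ form a vector $z(a)\in\{\pm\rho\}^m$. Given $\xi_0$ with $|\xi_0|\le4^{-sj}/m$, its entries are independent, and each value has probability at least $\frac12(1-1/m)$. So the law of $z(a)$ is at least $e^{-Cj}$ times the uniform law.

Let $B=\binom mj$ and $P_\omega(z)=\sum_{|S|=j}\omega_S\prod_{i\in S}z_i$, with signs $\omega_S$. By the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Kah}, at least half of the sign vectors satisfy $|P_\omega|\le R:=C\sqrt{Bm\log j}$ on the unit polydisc. A Hamming ball of radius $B/4$ contains a fraction at most $e^{-B/8}$ of all sign vectors. So a greedy choice among the former gives $e^{cB}$ vectors at mutual Hamming distance at least $B/4$.

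The operators $R^{-1}P_\omega(z(a))\,e_1$ lie in $\cH^t$. By orthogonality under the uniform law, their squared $L^2(\gamma)$-distances are at least $e^{-Cj}\rho^{2j}B/R^2\ge e^{-C'j}$. The Kullback--Leibler divergences between the corresponding laws of the data are at most $2n/\sigma^2$. Since $B\ge e^{cj^2}$, Fano's inequality with $j=\lceil C\sqrt{\log n}\rceil$ proves the claim.\qed

\section{Proof of Theorem \ref{thm:net}}\label{app:net}

We use the notation of Appendix \ref{app:linear} with $G=G_0$. Let $u_1<u_2<\dots$ be the finitely many jumps of $\psi$, and let $K$ exceed a threshold depending on $\psi$. A quantity is \emph{polynomial} if it is at most $e^{CK}$, where $C$ depends only on the law of $g$ and on $\Lambda$. A network is polynomial if its depth, width and parameters are. An event is \emph{negligible} if its probability is $O(e^{-3K})$. Put $N_0=\lceil e^K\rceil$, and let $\Pi:\Y\to\R^{N_0}$ extract the first $N_0$ coordinates.

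\textbf{Step 1: Pixels.} Partition $D$ into dyadic cubes of side $2^{-J_1}$, with lower corners $x_i$. Let $g_{\rm pix}$ equal $g(x_i)$ on the $i$-th cube. By \eqref{eq:holder}, we can take $J_1\le CK$ such that these cubes refine $\cD_J$ and $|g_{\rm pix}-g|\le b^{-sJ}$ outside a negligible event. Clipping $g_{\rm pix}-g$ to $[-b^{-sJ},b^{-sJ}]$ and adding it to $g$ gives an admissible field.

The function $\psi\circ g_{\rm pix}$ is determined by the labels $\beta_{ic}=\one\{g(x_i)>u_c\}$. Write $G_0(\psi\circ g_{\rm pix})=F(\beta)$, and set $F=0$ on inconsistent label vectors. Apply Proposition \ref{prop:features} to $g$ and to the clipped field, with the same $\Gamma$. For an event $\cE'$ with negligible complement, this gives
\begin{equation}\label{eq:pix}
\E\,\one_{\cE'}\|F(\beta)-\Gamma\|^2\le\epsilon_K^2,\qquad\E\|G_0(a)-F(\beta)\|^2\le4\epsilon_K^2+Ce^{-3K}.
\end{equation}

By \eqref{eq:holder}, all $|g(x_i)-u_c|$ exceed $e^{-CK}$ outside a negligible event. Suppose that $N\ge e^{C'K}$ with $C'$ large. Then, outside a negligible event, $a$ is constant on each cube of the encoder with lower corner $x_i$. The value of $\psi$ identifies the interval, so piecewise linear interpolation gives a polynomial network that recovers $\beta$ from $E_N(a)$ outside this event.

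\textbf{Step 2: Computing the features.} Choose $J_2\le CK$ such that, outside a negligible event, all terms in the definitions of the $X_Q$ of level less than $J$ that come from cubes of side below $2^{-J_2}$ are at most one. This is possible by a union bound and Gaussian tails. These terms then do not affect $h_Q$.

Let $Z$ be the centered Gaussian vector consisting of
\begin{itemize}
\item the values $g(x_i)$;
\item the variables $\zeta_{Q',i}$ and $\xi_v$ for cubes of side at least $2^{-J_2}$;
\item the coefficients of $\ell(Q)^{-s}(\Pi_Qg'+\eta_{<j})$ for $Q\in\cD_j$ and $1\le j<J$.
\end{itemize}
Its dimension $p$ and its variances are polynomial.

Outside the negligible event above, an inequality $h_Q\le i$ is a conjunction of conditions $|\zeta_{Q',i'}|\le\theta$ and $R_v\le\theta$ with $\theta\ge1$. A condition $R_v\le\theta$ says that $\xi_v$ lies in a union of at most $L$ subintervals of $[-\theta,\theta]$. The value of $p_Q$ is decided by comparing entries of $Z$ with half-integers. Hence the $\one_{F_\fs}$ are given by Boolean formulas of polynomial total size in tests $\one\{Z_i>\theta\}$.

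In each test, $|\theta|$ is polynomial, and either $Z_i$ is standard normal or $|\theta|\ge1/2$. In both cases $\Prob(|Z_i-\theta|\le x)\le Cx$ for $x\le1/4$, whatever the variance of $Z_i$. Replace each test by a ramp on $[\theta-\lambda,\theta+\lambda]$, where $\lambda=e^{-CK}$ with $C$ large. Realize the Boolean gates by ReLU units, and form the linear combination with coefficients $\Pi c_\fs$. This gives a polynomial network $f_1$ such that, outside a negligible event,
\begin{equation}\label{eq:f1}
f_1(Z')=\Pi\Gamma\qquad\text{for all $Z'$ with }|Z'-Z|_\infty\le\lambda.
\end{equation}

\textbf{Step 3: Sampling the field.} Write $Z=Bz$ with $z\sim\mathcal N(0,I_p)$ and $\|B\|$ polynomial. Let $B_i$ be the row that gives $g(x_i)$. With independent standard logistic variables $\vartheta_{ic}$, define noisy labels
\[
\tilde\beta_{ic}=\one\{g(x_i)+\tau\vartheta_{ic}>u_c\}.
\]
By \eqref{eq:holder}, a suitable $\tau=e^{-CK}$ makes the event $\tilde\beta\ne\beta$ negligible.

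Given $\tilde\beta$, the vector $z$ has a law $\pi$ with density proportional to $e^{-U}$, where
\[
\nabla U(z)=z+\frac1\tau\sum_{i,c}\Big(\varsigma\Big(\frac{B_iz-u_c}\tau\Big)-\tilde\beta_{ic}\Big)B_i^\top,\qquad\varsigma(x)=\frac1{1+e^{-x}}.
\]
The function $U$ is $1$-strongly convex, and $\nabla U$ has a polynomial Lipschitz constant $L_U\ge1$. Since $\int z\cdot\nabla U\,d\pi=p$ and $\sup|\nabla U(z)-z|$ is polynomial, $\pi$ has a polynomial second moment.

Consider the Langevin iteration
\[
z_0=0,\qquad z_{m+1}=z_m-h\nabla U(z_m)+\sqrt{2h}\,\omega_m,
\]
with independent standard normal vectors $\omega_m$. For $h\le1/L_U$, \cite[Theorem 1]{DK} gives the Wasserstein bound
\[
W_2(\mathrm{law}(z_m),\pi)\le(1-h)^m\,W_2(\delta_0,\pi)+1.65\,L_U\sqrt{hp}.
\]
So we can choose polynomial $1/h$ and $m$ that make the left side at most $\lambda e^{-3K/2}/(2\|B\|)$, for every $\tilde\beta$.

For each value of $\tilde\beta$, couple $z_m$ and $z$ optimally. On an enlarged probability space we obtain a noise sequence $\omega$ that is \emph{independent of $\tilde\beta$}, though not of $z$, such that $|Bz_m-Z|\le\lambda/2$ outside a negligible event.

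Next replace $\varsigma$ by a piecewise linear function with uniform error $\delta'$ and $O(1/\delta')$ pieces. The map $z\mapsto z-h\nabla U(z)$ is a $(1-h)$-contraction. Hence all iterates change by at most $\delta'$ times a polynomial factor. Taking $\delta'=e^{-CK}$ with $C$ large, the new final iterate $\tilde z(\tilde\beta;\omega)$ satisfies
\[
|B\tilde z(\tilde\beta;\omega)-Z|\le\lambda
\]
outside a negligible event. The gradient is affine in the labels. So, for fixed $\omega$ with $|\omega|_\infty\le e^K$, the map $\tilde\beta\mapsto\tilde z(\tilde\beta;\omega)$ is a polynomial ReLU network, in which $\omega$ enters through the biases.

\textbf{Step 4: Conclusion.} Let $f(\tilde\beta;\omega)$ be $f_1(B\tilde z(\tilde\beta;\omega))$ with each coordinate clipped to $[-1,1]$. Clipping is a ReLU operation, and it does not increase the distance to $\Pi F\in[-1,1]^{N_0}$. By \eqref{eq:pix} and \eqref{eq:f1},
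\[
\E\big|f(\tilde\beta;\omega)-\Pi F(\tilde\beta)\big|_2^2\le\epsilon_K^2+CN_0e^{-3K}.
\]
The noise $\omega$ is independent of $\tilde\beta$, and $\Prob(|\omega|_\infty\le e^K)\ge1/2$. So there is a deterministic $\omega$ with $|\omega|_\infty\le e^K$ for which this bound holds with an extra factor $2$. Replacing $\tilde\beta$ by the labels read from $E_N(a)$ in Step 1 adds at most $CN_0e^{-3K}$.

The composed network is polynomial, and its output has norm at most $\sqrt{N_0}$. For $N\ge e^{CK}$ it therefore defines an operator $G\in\pG_N$. By \eqref{eq:pix} and the definition of $\cH^t$,
\[
\|G-G_0\|_{L^2(\gamma)}\le C(\epsilon_K+e^{-K})+N_0^{-t}.
\]
Choosing $K=\lfloor C^{-1}\log N\rfloor$ proves the theorem, with $\kappa=C^{-1}\min\{c_1,t\}$.\qed

\end{document}
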